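\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}

\title{The Exact Range of the Golden Ratio Bound for Simultaneous Approximation to Real and $p$-adic Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study uniform rational approximation to the first $n$ powers of a real number and of finitely many $p$-adic numbers, with one exponent for each place. For $n=2$, D.~{\sc Zelo} bounded the sum of the exponents by the inverse of the golden ratio, assuming that one place strongly dominates the others. We show that this bound is false in general, and we find the exact condition on the exponents under which it holds. In each degree $n\ge3$ we do the same for the bound $1/\lceil n/2\rceil$ of M.~{\sc Laurent}. We also construct examples with transcendental coordinates. In degree $2$, this determines all possible families of exponents off one hyperplane. Finally, we show that the same condition is necessary and sufficient for the dual statement on simultaneous approximation by roots of monic integer polynomials of degree $n+1$.
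\end{abstract}

\section{Introduction}

\subsection{Approximation to real numbers}

Put $\gamma=(1+\sqrt5)/2$, and define
\[
\rho_2=\gamma,\qquad \rho_n=\lceil n/2\rceil\quad(n\ge3).
\]
Let $\xi\in\R$ satisfy $[\Q(\xi):\Q]>\lceil\rho_n\rceil$. If $c>0$ is small enough, there are arbitrarily large $X$ for which no non-zero $\bx\in\Z^{n+1}$ satisfies
\[
\max_l|x_l|_\infty\le X,\qquad \max_l|x_l-x_0\xi^l|_\infty\le cX^{-1/\rho_n}.
\]
For $n=2$ this was proved in 1969 by H.~{\sc Davenport} and W.M.~{\sc Schmidt} \cite{DS}. For $n\ge3$ it is a refinement of their work by M.~{\sc Laurent} \cite{La}. By duality, it yields approximations to $\xi$ by algebraic integers of degree at most $n+1$. D.~{\sc Roy} \cite{R1} showed that the exponent $1/\gamma$ is optimal. For $n\ge3$, sharper bounds are known, see \cite{R3,PR}.

\subsection{Approximation to $p$-adic numbers}

The $p$-adic version of the theorems of \cite{DS} is due to O.~{\sc Teuli\'e} \cite{Te}, and that of \cite{La} to D.~{\sc Badziahin}, Y.~{\sc Bugeaud} and J.~{\sc Schleischitz} \cite{BBS}. For $n=2$, D.~{\sc Zelo} \cite[Theorem 1.3.4]{Ze} and Y.~{\sc Bugeaud} \cite{Bu} proved that Teuli\'e's exponent cannot be lowered. P.~{\sc Bel} \cite{Be} extended the results in degree $2$ to a place of a number field, and S.~{\sc Pilon} and D.~{\sc Roy} \cite{PiR} found further settings where the exponent is attained. Each of these results concerns a single place.

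\subsection{Simultaneous approximation to real and $p$-adic numbers}

Let $\cS$ be a finite set of primes and put $\Sigma=\{\infty\}\cup\cS$. Consider points $\bar\xi=(\xi_\nu)\in\prod_{\nu\in\Sigma}\Q_\nu$ and $\bar\lambda=(\lambda_\nu)\in\R^\Sigma$, where always $\lambda_\infty\ge-1$ and $\lambda_p\ge0$. Write
\[
\|\bx\|_\nu=\max_{0\le l\le n}|x_l|_\nu,\qquad
L_\nu(\bx)=\max_{0\le l\le n}|x_l-x_0\xi_\nu^l|_\nu,\qquad
\lambda=\sum_{\nu\in\Sigma}\lambda_\nu .
\]
By a \emph{solution} of the system
\begin{equation}\label{sys}
\|\bx\|_\infty\le X,\qquad L_\nu(\bx)\le cX^{-\lambda_\nu}\quad(\nu\in\Sigma)
\end{equation}
we mean a non-zero $\bx\in\Z^{n+1}$ satisfying it. Following \cite{Ze}, we call $\bar\lambda$ an \emph{exponent of approximation} to $\bar\xi$ in degree $n$ if, for some $c>0$, there is a solution for every large $X$.

We attach to the places the non-negative \emph{weights}
\[
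\mu_\infty=1+\lambda_\infty,\qquad \mu_p=\lambda_p\quad(p\in\cS),
\]
and put $\mu(A)=\sum_{\nu\in A}\mu_\nu$ for $A\subseteq\Sigma$. Thus $\mu(\Sigma)=1+\lambda$.

Theorem 1.3.1 of \cite{Ze}, which to our knowledge is the best earlier result for several places, deals with $n=2$ and $\lambda\ge1/\gamma$. It assumes that some place $\omega$ has $\mu_\omega>1+\gamma^{-2}$ and $[\Q(\xi_\omega):\Q]>2$. If $\omega\ne\infty$, it also assumes $\cS=\{\omega\}$ and $\lambda_\infty<0$. The conclusion is that \eqref{sys} has no solution for arbitrarily large $X$, provided that $c$ is small or $\lambda>1/\gamma$. Our aim is to decide for which $\bar\lambda$ this conclusion is true.

\begin{definition}
The point $\bar\lambda$ \emph{splits} in degree $n$ if there are disjoint subsets $A,B$ of $\Sigma$ with
\[
\kappa<\mu(A)<1\quad\text{and}\quad\kappa<\mu(B)<1,
\qquad\text{where }\ \kappa=\frac{n\lambda-1}{n-1}.
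\]
The point $\bar\xi$ is \emph{non-degenerate} if $\mu(\{\nu:P(\xi_\nu)\neq0\})>1$ for each non-zero $P\in\Z[T]$ of degree at most $\lceil\rho_n\rceil$. It is \emph{transcendental} if all its coordinates are transcendental over $\Q$.
\end{definition}

When $\lambda>0$, the point $\bar\xi$ is non-degenerate if $[\Q(\xi_\nu):\Q]>\lceil\rho_n\rceil$ for all $\nu$, or merely for one place of weight $>1$. Our main result is the following.

\begin{theorem}\label{T1}
Let $n\ge2$ and suppose that $\lambda\ge1/\rho_n$.
\begin{itemize}
\item[(i)] If $\bar\lambda$ does not split and $\bar\xi$ is non-degenerate, there is a constant $c>0$ such that \eqref{sys} has no solution for arbitrarily large $X$. When $\lambda>1/\rho_n$, this holds for every $c>0$.
\item[(ii)] If $\bar\lambda$ splits, there is a transcendental point $\bar\xi$ such that, for every $c>0$, the system \eqref{sys} has a solution for all large $X$.
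\end{itemize}
\end{theorem}

Lemma \ref{L:split} makes the condition explicit in several cases. For $n=2$, Zelo's hypothesis on $\bar\lambda$ can be weakened to $\mu_\omega\ge1+\gamma^{-4}$, for any $\omega$ and any $\cS$, and this constant is optimal when $|\cS|\ge2$. When $|\cS|=1$, the exact hypothesis in every degree is that $\lambda_\infty\ge0$ or $\lambda_p\ge1$. For $n\ge3$, one place of weight $\ge1$ always suffices. On the other hand,
\[
(\lambda_\infty,\lambda_p,\lambda_q)=(0.02,\,0.31,\,0.31)
\]
splits in degree $2$ and has $\lambda=0.64>1/\gamma$. So the golden ratio bound can fail even when all exponents are positive.

The same condition governs the dual problem. Part (i) below extends \cite[Theorem 1.3.2]{Ze}. We write $H(F)$ for the largest absolute value of a coefficient of $F$.

\begin{theorem}\label{T2}
Let $n\ge2$ and $\lambda\ge1/\rho_n$. For $K>0$ and $F\in\Z[T]$, consider the property that, for each $\nu$ with $\mu_\nu>0$, the polynomial $F$ has a root $\alpha_\nu\in\Q_\nu$ with
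\begin{equation}\label{roots}
|\xi_\nu-\alpha_\nu|_\nu\le K\,H(F)^{-\mu_\nu/\lambda}.
\end{equation}
\begin{itemize}
\item[(i)] Suppose that $\bar\lambda$ does not split and $\bar\xi$ is non-degenerate. Let $R\in\Z[T]$ satisfy $R(\xi_p)\in\Z_p$ for $p\in\cS$. Then, for some $K$, infinitely many $F$ with $\deg(F-R)\le n$ have this property.
\item[(ii)] Suppose that $\bar\lambda$ splits. Then there is a transcendental $\bar\xi\in\R\times\prod_{p\in\cS}\Z_p$ such that, for each $K$, only finitely many monic $F$ of degree $n+1$ have this property.
\end{itemize}
\end{theorem}

To complete the picture in degree $2$, we extend the examples of \cite[Theorems 1.3.3 and 1.3.4]{Ze} to all distributions of the weights.

\begin{theorem}\label{T3}
Let $n=2$. Every $\bar\lambda$ with $\lambda<1/\gamma$ is an exponent of approximation to a transcendental point. The same holds for a dense subset of the points $\bar\lambda$ with $\lambda=1/\gamma$.
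\end{theorem}

\begin{corollary}
Suppose that $\lambda\ne1/\gamma$. Then $\bar\lambda$ is an exponent of approximation in degree $2$ to some transcendental point if and only if either $\lambda<1/\gamma$, or $\Sigma$ has two disjoint subsets with weights in the open interval $(2\lambda-1,1)$.
\end{corollary}

Two questions are not settled here. For $n=2$ and $\lambda=1/\gamma$, we do not determine all non-split $\bar\lambda$ that are attained with a large constant $c$. This includes the existence of extremal $p$-adic numbers, see \cite{PiR}. For $n\ge3$, we do not treat the range $\lambda<1/\rho_n$.

\section{Simultaneous approximation to real and $p$-adic numbers}

\subsection{General setting}

Assume that $\lambda>0$. Sums over $\nu$ run through $\Sigma$ unless stated otherwise, and $a^+=\max\{a,0\}$. For a non-zero rational vector $\bx$, let $h(\bx)\ge0$ be the sum of $\log\|\bx\|_\nu$ over \emph{all} places of $\Q$. The height $h(V)$ of a rational subspace $V$ is that of the exterior product of a basis. It equals the height of the orthogonal complement of $V$ (see \cite[Chapter I]{Sc}).

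For non-zero $\bx\in\Q^{n+1}$ and $t\ge0$, put
\[
d_\nu(\bx)=\Big(\log\frac{\|\bx\|_\nu}{L_\nu(\bx)}\Big)^+\in[0,\infty],\qquad
u_\nu(\bx,t)=\min\{\mu_\nu t,d_\nu(\bx)\},
\]
\begin{equation}\label{f}
f_\bx(t)=h(\bx)+\lambda t-\sum_\nu u_\nu(\bx,t)
=h(\bx)-t+\sum_\nu(\mu_\nu t-d_\nu(\bx))^+ .
\end{equation}
The function $f_\bx$ is convex and depends only on the line $\Q\bx$. We also put
\[
N_\nu(\bx,t)=\max\{\|\bx\|_\nu,\ e^{\mu_\nu t}L_\nu(\bx)\}.
\]
For integer points $\bx$ we have
\begin{equation}\label{N}
t+f_\bx(t)\le\sum_\nu\log N_\nu(\bx,t).
\end{equation}
If $\bx$ is primitive, the two sides differ by $O(1)$, because $L_\nu(\bx)\ll\|\bx\|_\nu$. The next two lemmas are logarithmic variants of the criterion and the covering in \cite[\S\S2.1.4--2.1.5]{Ze}.

\begin{lemma}\label{L:crit}
{\rm(i)} Suppose that \eqref{sys} has a solution for each large $X$. Then, for each large $t$, some $\bx$ satisfies $f_\bx(t)\le-C_0$. Here $C_0=C_0(c)$ is a real number which tends to $+\infty$ as $c\to0$.

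{\rm(ii)} If, for each large $t$, some $\bx$ satisfies $f_\bx(t)\le O(1)$, then $\bar\lambda$ is an exponent of approximation to $\bar\xi$.
\end{lemma}

\begin{proof}
(i) If $c\le1$, take $C_0=(1+\lambda)^{-1}\log(1/c)$. A solution for $X=e^{t-C_0}$ has $N_\infty(\bx,t)\le X$ and $N_p(\bx,t)\le1$, and \eqref{N} applies. If $c>1$, take $X=e^t$ and $C_0=-|\Sigma|\log c$.

(ii) Take $\bx$ primitive. Then $N_p(\bx,t)\ge1$ and $\prod_\nu N_\nu(\bx,t)\ll e^t$. Multiply $\bx$ by non-negative powers of the primes of $\cS$ so that $1/p<N_p(\bx,t)\le1$ for each $p\in\cS$. The product is unchanged, so now $N_\infty(\bx,t)\le c_1e^t$ for a constant $c_1\geq1$. This point solves \eqref{sys} with $X=c_1e^t$ and $c=c_1^{1+\lambda}$.
\end{proof}

Until the end of \S\ref{S:con}, we assume the following.
\begin{quote}
(H) \ The point $\bar\xi$ is non-degenerate, and the sets $J(\bx)=\{t\ge t_0: f_\bx(t)\le-C_0\}$ cover $[t_0,\infty)$, for some $t_0>0$.
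\end{quote}
The implied constants may depend on $n,\cS,\bar\xi,\bar\lambda$ and $\min\{C_0,0\}$. In particular, they are independent of $C_0$ when $C_0\ge0$.

\begin{lemma}\label{L:chain}
There are pairwise non-proportional primitive points $\bx_0,\bx_1,\dots$ such that the numbers $t_i=\min J(\bx_i)$ increase strictly to infinity and $[t_i,t_{i+1}]\subseteq J(\bx_i)$. If $\mu_\omega\ge1$, then $d_\omega(\bx_i)\ge\mu_\omega t_i$ for all $i\ge1$.
\end{lemma}

\begin{proof}
If $d_\nu(\bx)=\infty$, then $x_0\neq0$ and $x_0\xi_\nu-x_1=0$. By non-degeneracy, the places with $d_\nu(\bx)<\infty$ thus have total weight $>1$. So $f_\bx(t)\to\infty$, and $J(\bx)$ is empty or a compact interval. Since $h(\bx)\le t-C_0$ for $t\in J(\bx)$, the covering by primitive points is locally finite. Choose a minimal subcovering and order it by left endpoints. The right endpoints are then in the same order, which gives the first assertion.

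If $\mu_\omega\ge1$ and $d_\omega(\bx_i)<\mu_\omega t_i$, then \eqref{f} shows that $f_{\bx_i}$ is non-decreasing just to the left of $t_i$. For $i\geq1$, this contradicts $t_i=\min J(\bx_i)$.
\end{proof}

\subsection{Inequalities}

The tools in this section adapt those of \cite{DS} and \cite{La}. A \emph{segment} of $\bx$ is a vector formed by consecutive coordinates of $\bx$.

\begin{lemma}\label{L:wedge}
Let $\by_1,\dots,\by_k\in\Z^{n+1}$ be primitive points, not necessarily distinct, and let $\tau_j\in J(\by_j)$ with $\tau_1\le\dots\le\tau_k$. Let $\bz_j$ be a segment of $\by_j$. If $\bz_1,\dots,\bz_k$ have the same length and are linearly independent, their span $V$ satisfies
\[
0\le h(V)\le\tau_k-\lambda(\tau_1+\dots+\tau_{k-1})-kC_0+O(1).
\]
\end{lemma}

\begin{proof}
At a place $\nu\in\Sigma$, the vector $\bz_j$ differs from a multiple of $(1,\xi_\nu,\xi_\nu^2,\dots)$ by $O(L_\nu(\by_j))$. Hence
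\[
\|\bz_1\wedge\dots\wedge\bz_k\|_\nu
\ll\max_j\|\by_j\|_\nu\prod_{i\ne j}L_\nu(\by_i)
\le e^{-\mu_\nu(\tau_1+\dots+\tau_{k-1})}\prod_jN_\nu(\by_j,\tau_j).
\]
At the other places this norm is at most $1$. It remains to use $\sum_\nu\log N_\nu(\by_j,\tau_j)\le\tau_j-C_0+O(1)$ and $\mu(\Sigma)=1+\lambda$.
\end{proof}

Let $Q=\sum_jq_jT^jU^{k-j}$ be a non-zero binary form of degree $k$ over $\Q$. Its norms and height are those of its vector of coefficients. We put $Q(\xi)=Q(\xi,1)$ and
\[
d_\nu(Q)=\big(\log(\|Q\|_\nu/|Q(\xi_\nu)|_\nu)\big)^+\in[0,\infty].
\]
For $\bx\in\Q^{N+1}$ with $N\ge k$, let $Q\cdot\bx$ be the vector with coordinates $\sum_jq_jx_{i+j}$, $0\le i\le N-k$. We say that $Q$ \emph{annihilates} $\bx$ if $Q\cdot\bx=0$. The space of all such $\bx$ is denoted by $V_N(Q)$.

\begin{lemma}\label{L:forms}
Let $Q,R$ be non-zero forms of degree at most $n$, and let $\bx\in\Z^{n+1}$ be primitive.
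\begin{itemize}
\item[(i)] $h(QR)=h(Q)+h(R)+O(1)$ and $d_\nu(QR)=d_\nu(Q)+d_\nu(R)+O(1)$.
\item[(ii)] If $1\le k=\deg Q\le N\le n$, then $V_N(Q)$ has dimension $k$ and height $(N+1-k)h(Q)+O(1)$.
\item[(iii)] If $Q\cdot\bx=0$, then $d_\nu(Q)\ge d_\nu(\bx)-O(1)$.
\item[(iv)] If $Q\cdot\bx\ne0$ and $t\in J(\bx)$, then
\[
\sum_\nu\big(u_\nu(\bx,t)-d_\nu(Q)\big)^+\ge\lambda t-h(Q)-O(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the lemmas of Gauss and Gelfond on the norm of a product.

For (ii), the matrix of $\bx\mapsto Q\cdot\bx$ has rank $N+1-k$ for each non-zero $Q$ over $\overline\Q$. So its maximal minors are forms of degree $N+1-k$ in the $q_j$ with no common non-trivial zero. By the Nullstellensatz, its row space has height $(N+1-k)h(Q)+O(1)$. The space $V_N(Q)$ is the orthogonal complement of this row space.

Next, we have $(Q\cdot\bx)_i=x_0\xi_\nu^iQ(\xi_\nu)+O(\|Q\|_\nu L_\nu(\bx))$ and $\|\bx\|_\nu\ll\max\{|x_0|_\nu,L_\nu(\bx)\}$. This gives (iii), and also
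\[
\|Q\cdot\bx\|_\nu\ll\|Q\|_\nu\|\bx\|_\nu\,e^{-\min\{d_\nu(Q),\,d_\nu(\bx)\}}.
\]
If $Q\cdot\bx\neq0$, the product formula therefore yields
\[
\sum_\nu\min\{d_\nu(Q),u_\nu(\bx,t)\}\le h(Q)+h(\bx)+O(1).
\]
Since $h(\bx)\le\sum_\nu u_\nu(\bx,t)-\lambda t+O(1)$ by \eqref{f}, we obtain (iv).
\end{proof}

For non-zero $\bx\in\Q^{n+1}$, the forms which annihilate $\bx$, together with all forms of degree $>n$, span a homogeneous ideal $I(\bx)$ of $\Q[T,U]$. We use Sylvester's theorem (see \cite[\S1.3]{IK}): \emph{the ideal $I(\bx)$ is generated by two forms whose degrees add up to $n+2$.}

Put $m=\lceil n/2\rceil$. Since $2m<n+2$, at most one of the two generators has degree $\le m$. If there is one, we denote it by $Q_\bx$. The forms of degree $\le m$ annihilating $\bx$ are then its multiples.

\begin{lemma}\label{L:pencil}
Let $\bx,\by\in\Q^{n+1}$ be linearly independent points annihilated by a common form of degree $m$. Let $P$ be the least common multiple of $Q_\bx$ and $Q_\by$. Put $k=\deg P$ and $N=n+2-k$. Then $2\le k\le m$, and the segments of length $N+1$ of $\bx$ and $\by$ span $V_N(P)$.
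\end{lemma}

\begin{proof}
The form $P$ divides the common form, and $V_n(P)$ contains $\bx$ and $\by$. So $2\le k\le m$. By duality, it suffices to show that $P$ divides each form $G$ of degree $N$ annihilating $\bx$ and $\by$.

If $Q_\bx$ and $Q_\by$ have degree $<k$, the second generators of $I(\bx)$ and $I(\by)$ have degree $>N$. Then $Q_\bx$ and $Q_\by$ divide $G$, as required. Otherwise, we may assume $Q_\bx=P$, so that the second generator of $I(\bx)$ has degree $N$. If $P\nmid G$, then $I(\bx)=(P,G)\subseteq I(\by)$. In degree $n$, this inclusion says that $\by$ is proportional to $\bx$, a contradiction.
\end{proof}

\subsection{Constraints on exponents of approximation}\label{S:con}

We begin with some facts on splitting, which do not involve $\bar\xi$.

\begin{lemma}\label{L:split}
Suppose that $\lambda\ge1/\rho_n$.
\begin{itemize}
\item[(i)] If all weights are $<1$, and if $|\cS|=1$ or $\lambda\le1/2$, then $\bar\lambda$ splits.
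\item[(ii)] If some weight is $\ge1$, and if $|\cS|\leq1$ or $n\ge3$, then $\bar\lambda$ does not split.
\item[(iii)] If $n=2$ and some weight is $\ge1+\gamma^{-4}$, then $\bar\lambda$ does not split. For $|\cS|\ge2$, this constant cannot be lowered.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Here $\lambda<1$, so $\kappa<\lambda$. If a set has weight in $(\lambda,1)$, so does its complement, and $\bar\lambda$ splits. This settles the case $|\cS|=1$. If $\lambda\le1/2$, choose $A$ and $\nu\notin A$ with $\mu(A)<1\le\mu(A)+\mu_\nu$. We may assume that $\mu(A)$ and $\mu_\nu$ are $\le\lambda$. Then both are $\ge1-\lambda>\kappa$, and we take $B=\{\nu\}$.

(ii) A place of weight $\ge1$ belongs to neither $A$ nor $B$. These sets are non-empty since $\kappa>0$, so $|\cS|\ge2$. Moreover $2\kappa<\mu(A)+\mu(B)\le\lambda$. This means $\lambda<2/(n+1)$, which is false for $n\ge3$.

(iii) In the same way, splitting would give $2(2\lambda-1)<\lambda-\gamma^{-4}$. This means $\lambda<1/\gamma$, because $2-\gamma^{-4}=3/\gamma$. Conversely, let $\lambda=1/\gamma$, $0\le\lambda_\infty<\gamma^{-4}$ and $\lambda_p=\lambda_q=(\lambda-\lambda_\infty)/2$ for two primes $p,q\in\cS$. Then $\bar\lambda$ splits with $A=\{p\}$ and $B=\{q\}$.
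\end{proof}

We now return to (H) and to the sequence of Lemma \ref{L:chain}.

\subsubsection*{The case $\lambda\le1/2$}

\begin{proposition}\label{P:small}
Let $n\ge3$ and $1/m\le\lambda\le1/2$. If $\lambda=1/m$, assume that $C_0$ is sufficiently large. Then all weights are $<1$.
\end{proposition}

\begin{proof}
Suppose that $\mu_\omega\ge1$. The other places then have total weight at most $\lambda$. All indices below are large.

The segments of length $m+1$ of $\bx_{i-1}$ and $\bx_i$ do not span $\Q^{m+1}$. Otherwise Lemma \ref{L:wedge} would give $(m\lambda-1)t_i+(m+1)C_0\le O(1)$. So Lemma \ref{L:pencil} applies to these points. Write $Q_i=Q_{\bx_i}$, let $P_i$ be the least common multiple of $Q_{i-1}$ and $Q_i$, and let $k$ be its degree. Lemmas \ref{L:wedge} and \ref{L:forms}(ii) give
\[
(n+3-2k)\,h(P_i)\le t_i-(k-1)\lambda t_i-kC_0+O(1).
\]
Since $n+3-2k\ge2(m+1-k)>0$, we get
\begin{equation}\label{slack}
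\frac{\lambda t_i}{2}-h(P_i)\ge\frac{(m\lambda-1)t_i+kC_0-O(1)}{2(m+1-k)}.
\end{equation}
By our hypotheses, the right side exceeds all the implied constants that follow.

For an irreducible form $R$, consider the non-increasing function
\[
e_R(t)=\sum_{\nu\ne\omega}\min\{\mu_\nu,\,d_\nu(R)/t\}.
\]
Say that $R$ is \emph{lost at step $i$} if it divides $P_i/Q_i$. This means that its multiplicity is smaller in $Q_i$ than in $Q_{i-1}$. We claim that, if $R$ is lost at step $i$ and $R'$ is an irreducible factor of $Q_i$, then
\begin{equation}\label{lost}
e_R(t_i)>\lambda/2>e_{R'}(t_i).
\end{equation}

Put $Q=P_i/R$. This form is a multiple of $Q_i$ but not of $Q_{i-1}$, so $Q\cdot\bx_{i-1}\ne0$. Put $g_\nu=(u_\nu(\bx_{i-1},t_i)-d_\nu(Q))^+$. Lemma \ref{L:forms}(iv) gives
\[
\sum_\nu g_\nu\ge\lambda t_i-h(P_i)-O(1).
\]
Since $Q$ annihilates $\bx_i$, Lemmas \ref{L:chain} and \ref{L:forms}(iii) give $d_\omega(Q)\ge\mu_\omega t_i-O(1)$. Thus $g_\omega=O(1)$. Since $QR$ annihilates $\bx_{i-1}$ and $R'$ divides $Q$, we have for $\nu\ne\omega$
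\[
g_\nu\le\min\{\mu_\nu t_i,d_\nu(R)\}+O(1),\qquad
g_\nu\le\mu_\nu t_i-\min\{\mu_\nu t_i,d_\nu(R')\}+O(1).
\]
So both $e_R(t_i)t_i$ and $(\lambda-e_{R'}(t_i))t_i$ are at least $\lambda t_i-h(P_i)-O(1)$. By \eqref{slack}, this proves \eqref{lost}.

Suppose that some form is lost at step $i$. By \eqref{lost} and the monotonicity of $e_{R'}$, no irreducible factor $R'$ of $Q_i$ is lost at a later step. Hence $Q_i$ divides $Q_j$ for all $j\ge i$. If only finitely many losses occur, the same divisibility holds for every large $i$. So in either case it holds for infinitely many $i$. As the degrees are at most $m$, infinitely many $Q_i$ are proportional to one form $Q$. Then $d_\omega(Q)\ge\mu_\omega t_i-O(1)$ for these $i$, so $Q(\xi_\omega)=0$. This contradicts non-degeneracy.
\end{proof}

\subsubsection*{The case $\lambda>1/2$}

The method of \cite{DS} and \cite{Ze} first rules out solutions lying on the conic $x_0x_2=x_1^2$. We show instead that the essential points of the sequence must lie on the rational normal curve, and we study the rational numbers that they define.

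\begin{lemma}\label{L:curve}
Suppose that $n\ge3$ and $\lambda>1/2$, or that $n=2$ and $\lambda\ge1/\gamma$. If $n=2$ and $\lambda=1/\gamma$, assume that $C_0$ is sufficiently large. Then $\lambda<1$. Moreover, there are a number $\theta>1$, positive sequences $(h_k)$ and $(b_k)$ tending to infinity, and numbers $u_{\nu,k}\in[0,\mu_\nu b_k]$ such that
\begin{gather}
b_{k+1}\ge\theta b_k,\label{c1}\\
h_k+h_{k+1}\le(\lambda-\kappa)b_k+O(1),\label{c2}\\
\sum_\nu u_{\nu,k}\ge\lambda b_k+2h_k-O(1),\label{c3}\\
\sum_\nu\min\{u_{\nu,k},u_{\nu,l}\}\le h_k+h_l+O(1)\qquad(k\ne l).\label{c4}
\end{gather}
\end{lemma}

\begin{proof}
Let $I$ be the set of indices $i$ for which $\bx_{i-1},\bx_i,\bx_{i+1}$ are linearly independent. Suppose that $I$ is finite. Then the $\bx_i$ eventually lie in one plane, on which a non-trivial integer relation $p_0x_0+p_1x_1+p_2x_2=0$ holds. The set $D$ of places with $p_0+p_1\xi_\nu+p_2\xi_\nu^2\ne0$ has $\mu(D)>1$. For $\nu\in D$, we have $\|\bx\|_\nu\ll L_\nu(\bx)$ on this plane, with a constant depending on the relation. So the estimate for $\|\bx_{i-1}\wedge\bx_i\|_\nu$ in the proof of Lemma \ref{L:wedge} gains a factor $e^{-\mu_\nu t_i}$ at these places. It follows that $(1-\lambda-\mu(D))t_i$ is bounded below, which is false. Thus $I$ is infinite.

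Let $i\in I$ be large. Lemma \ref{L:wedge}, applied with the times $t_i,t_{i+1},t_{i+1}$, gives
\begin{equation}\label{three}
\lambda t_i\le(1-\lambda)t_{i+1}-3C_0+O(1).
\end{equation}
In particular $\lambda<1$. We claim that $\bx_i=\pm(q^n,q^{n-1}r,\dots,r^n)$ for some coprime integers $q,r$.

First let $n=2$. At $\bx=\bx_i$ we have
\[
|x_0x_2-x_1^2|_\nu\ll\|\bx\|_\nu L_\nu(\bx)\le N_\nu(\bx,t_i)N_\nu(\bx,t_{i+1})e^{-\mu_\nu t_{i+1}}.
\]
If $x_0x_2\ne x_1^2$, the product formula gives $\lambda t_{i+1}\le t_i-2C_0+O(1)$. With \eqref{three}, we obtain
\[
(\lambda^2+\lambda-1)t_{i+1}+(3+2\lambda)C_0\le O(1),
\]
against the hypotheses.

Now let $n\ge3$. Since $\lambda>1/2$, Lemma \ref{L:wedge} shows that the segments of length $3$ of $\bx_{i-1}$ and $\bx_i$ do not span $\Q^3$. The same holds for $\bx_i$ and $\bx_{i+1}$. If the segments of $\bx_i$ spanned a plane, this plane would contain those of $\bx_{i\pm1}$. A quadratic form $Q$ would then annihilate all three points, although $\dim V_n(Q)=2$. So the $3\times(n-1)$ Hankel matrix of $\bx_i$ has rank one. This condition defines the rational normal curve, and the claim follows.

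Let $i_1<i_2<\cdots$ be the large elements of $I$. Put $\by_k=\bx_{i_k}$ and $b_k=t_{i_k+1}$. Let $\ell_k=q_kT-r_kU$ be a primitive linear form annihilating $\by_k$, and put
\[
h_k=h(\ell_k),\qquad u_{\nu,k}=u_\nu(\by_k,b_k).
\]
The $\ell_k$ are pairwise non-proportional, so $h_k\to\infty$. Since $t_{i_{k+1}}\ge b_k$, inequality \eqref{three} gives \eqref{c1} with any fixed $\theta$ in $(1,\lambda/(1-\lambda))$, for large $k$. Since $h(\by_k)=nh_k$, formula \eqref{f} gives \eqref{c3}.

The points $\bx_i$ with $i_k\le i\le i_{k+1}$ lie in one plane. It contains $\by_k$ and $\by_{k+1}$, so it is $V_n(\ell_k\ell_{k+1})$. By Lemma \ref{L:forms}, its height is $(n-1)(h_k+h_{k+1})+O(1)$. It is also spanned by $\bx_{i_k}$ and $\bx_{i_k+1}$, so its height is at most $(1-\lambda)b_k+O(1)$. As $(1-\lambda)/(n-1)=\lambda-\kappa$, this proves \eqref{c2}.

Finally, for $k\ne l$, the integer $q_kr_l-q_lr_k=q_l\ell_k(\xi_\nu)-q_k\ell_l(\xi_\nu)$ is non-zero. By Lemma \ref{L:forms}(iii), its absolute value at $\nu$ is $\ll\|\ell_k\|_\nu\|\ell_l\|_\nu e^{-\min\{u_{\nu,k},u_{\nu,l}\}}$. The product formula gives \eqref{c4}.
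\end{proof}

\begin{proposition}\label{P:large}
Under the hypotheses of Lemma \ref{L:curve}, the point $\bar\lambda$ splits.
\end{proposition}

\begin{proof}
Keep only the indices $k$ such that $h_j>h_k$ for all $j>k$. The next index kept after $k$ is the last one at which $\min_{j>k}h_j$ is attained, so its height is at most $h_{k+1}$. Hence \eqref{c1}--\eqref{c4} remain true, and we may assume that $(h_k)$ is increasing.

Fix a constant $C_1$ which is large compared with the implied constants, and call $k$ a \emph{jump} if $h_{k+1}-h_k>C_1$. Put $s=|\Sigma|$ and choose an integer $N>s$ with $\lambda\theta^{N-s}\ge2s$. We claim that, for large $i$, one of $i,\dots,i+N-1$ is a jump. Otherwise $h_j\le h_i+NC_1$ for $i\le j\le i+N$. By \eqref{c3}, for each such $j$ there is a place $\nu$ with $u_{\nu,j}\ge\lambda b_j/s$. Two of the last $s+1$ of these indices share the same place. So \eqref{c1}, \eqref{c4} and \eqref{c2} give
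\[
2b_i\le\frac{\lambda}{s}\,\theta^{N-s}b_i\le2h_i+2NC_1+O(1)\le b_i+2NC_1+O(1),
\]
which is false for large $i$.

Let $k<l$ be large consecutive jumps. Then $h_k+C_1<h_l\le h_{k+1}+NC_1$. By \eqref{c2}, we obtain
\begin{equation}\label{gaps}
\begin{aligned}
h_l-h_k&\le(\lambda-\kappa)b_k-2h_k+NC_1+O(1),\\
h_k+h_{l+1}&\le(\lambda-\kappa)b_l-C_1+O(1).
\end{aligned}
\end{equation}

For $i<j$, put $D_{i,j}=\{\nu:u_{\nu,j}<u_{\nu,i}\}$. Then \eqref{c4} reads
\begin{equation}\label{D}
\sum_{\nu\in D_{i,j}}u_{\nu,j}+\sum_{\nu\notin D_{i,j}}u_{\nu,i}\le h_i+h_j+O(1).
\end{equation}
Together with \eqref{c3}, this gives
\[
\big(1+\lambda-\mu(D_{i,j})\big)b_j\ge\sum_{\nu\notin D_{i,j}}u_{\nu,j}\ge\lambda b_j+h_j-h_i-O(1).
\]
So $\mu(D_{i,j})<1$ whenever $h_j-h_i>C_1$. In particular, the disjoint sets
\[
A=D_{k,l},\qquad B=D_{l,l+1}\setminus D_{k,l}
\]
have weights $<1$. Using \eqref{c3}, \eqref{D} and \eqref{gaps}, we also find
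\begin{align*}
\mu(A)b_k&\ge\sum_{\nu\in A}u_{\nu,k}\ge\lambda b_k+2h_k-(h_k+h_l)-O(1)\\
&\ge\kappa b_k+2h_k-NC_1-O(1),\\
\mu(B)b_l&\ge\sum_{\nu\in B}u_{\nu,l}\ge\lambda b_l+2h_l-(h_k+h_l)-(h_l+h_{l+1})-O(1)\\
&\ge\kappa b_l+C_1-O(1).
\end{align*}
Thus $\mu(A)>\kappa$ and $\mu(B)>\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Suppose that the conclusion fails. By Lemma \ref{L:crit}(i), hypothesis (H) holds, and $C_0$ can be taken arbitrarily large if $\lambda=1/\rho_n$. If $\lambda>1/2$, Proposition \ref{P:large} shows that $\bar\lambda$ splits. If $\lambda\le1/2$, then $n\ge3$, and $\bar\lambda$ splits by Proposition \ref{P:small} and Lemma \ref{L:split}(i). Both cases contradict the hypothesis.
\end{proof}

\subsection{Examples}

\subsubsection*{Split exponents}

We construct rational numbers which approximate $\bar\xi$ in turn at the places of $A$ and of $B$. Alternating constructions of this kind go back to A.~{\sc Khintchine} \cite{Kh}. D.~{\sc Roy} and M.~{\sc Waldschmidt} \cite{RW} used a related one to obstruct approximation to several numbers by conjugates. Property \eqref{monic} below is needed only for Theorem \ref{T2}.

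\begin{lemma}\label{L:select}
Let $s=r/q$, where $q\notin\cS$ is prime and $q\nmid r$. Let $E\subseteq\Sigma$, let $e_\nu>0$ for $\nu\in E$, and let $\beta>\sum_{\nu\in E}e_\nu$ and $0<\delta<1$. For $\nu\in\Sigma\setminus E$, let $W_\nu$ be a non-empty open subset of $\R$ if $\nu=\infty$, or of $\Z_p$ if $\nu=p$.

For each large $t$, there is a fraction $s'=r'/q'$ in lowest terms, with $q'$ a prime in $[e^{\beta t},2e^{\beta t}]$, such that
\[
|s'-s|_\nu<e^{-e_\nu t}\quad(\nu\in E),\qquad s'\in W_\nu\quad(\nu\in\Sigma\setminus E),
\]
and such that each monic $F\in\Z[T]$ of degree $n+1$ satisfies
\begin{equation}\label{monic}
\prod_{\nu\in\Sigma}|F(s')|_\nu\ge (q')^{-n-\delta}H(F)^{-\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y=e^{\beta t}$. For $\nu\in\Sigma\setminus E$, fix $z_\nu\ne0$ with $s+z_\nu\in W_\nu$. Let $M=\prod_{p\in\cS}p^{k_p}$, where $p^{-k_p}=|z_p|_p$ if $p\notin E$, and where $k_p$ is minimal with $p^{-k_p}<e^{-e_pt}$ if $p\in E$. Then $M$ is an integer and $M=o(Y)$. Choose an integer $\Delta=M\Delta_0$, with $\Delta_0$ prime to $q\prod_{p\in\cS}p$, such that $\Delta=M$ if $\infty\in E$, and $\Delta=qz_\infty Y+O(M)$ otherwise. We take
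\[
s'=s+\frac{\Delta}{qq'},
\]
where $q'$ is a prime in $[Y,(1+\epsilon)Y]$ and $\epsilon\in(0,1)$ is a small constant.

For large $t$, the conditions at $\infty$ and at the primes of $E$ hold automatically. The condition at $p\in\cS\setminus E$ holds if $q'$ is congruent to the unit $\Delta/(qz_p)$ modulo a fixed power of $p$. The number $r'=q's'$ is an integer if $rq'\equiv-\Delta\pmod q$. These congruences define an invertible class to a modulus independent of $t$. By the prime number theorem for arithmetic progressions, there are $\gg Y/\log Y$ such primes $q'$.

Let $\mathcal N$ be the set of integers $N$, including $0$, with $|N|_\infty\le Y^{n+2+1/\delta}$ and $\prod_{\nu\in\Sigma}|N|_\nu\le2Y^{1-\delta}$. It has $\ll Y^{1-\delta}(\log Y)^{|\cS|}$ elements. For $N\in\mathcal N$, the integer $q^{n+1}N-\Delta^{n+1}$ is non-zero, since $q\nmid\Delta$. Its size is at most $Y^{O(1)}$, so it has $O(1)$ prime factors $\ge Y$. We can therefore choose $q'$ dividing none of these integers.

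Since $qr'\equiv\Delta\pmod{q'}$, no element of $\mathcal N$ is congruent to $(r')^{n+1}$ modulo $q'$. In particular, $q'\nmid r'$. For monic $F$ of degree $n+1$, the integer $N=(q')^{n+1}F(s')$ is congruent to $(r')^{n+1}$, so $N\notin\mathcal N$. The left side of \eqref{monic} equals $(q')^{-n-1}\prod_{\nu}|N|_\nu$. If $H(F)^\delta\ge q'$, we conclude from $\prod_\nu|N|_\nu\ge1$. Otherwise $|N|_\infty\ll Y^{n+1+1/\delta}$, and so $\prod_\nu|N|_\nu>2Y^{1-\delta}\ge(q')^{1-\delta}$.
\end{proof}

\begin{proposition}\label{P:example}
Suppose that $\lambda>0$ and that $\bar\lambda$ splits. There are $\delta>0$ and a transcendental point $\bar\xi\in[0,1]\times\prod_{p\in\cS}\Z_p$ with the following property. For each large $t$, there is a reduced fraction $s=r/q\in[0,1]$, with $q\notin\cS$ prime, which satisfies \eqref{monic} in place of $s'$ and for which $\by=(q^n,q^{n-1}r,\dots,r^n)$ has
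\[
f_\by(t)\le-3\delta t+O(1).
\]
\end{proposition}

\begin{proof}
Let $A,B$ be as in the definition of splitting, and put $E=\Sigma\setminus(A\cup B)$. After moving places of weight $0$ from $E$ to $A$, we may assume $\mu_\nu>0$ on $E$.

Let $D$ be one of $A,B$. The other has weight $<1$, so $\lambda-\mu(D)<\mu(E)$. The inequalities $\kappa<\mu(D)<1$ say that $(1-\mu(D))/n$ exceeds both $\lambda-\mu(D)$ and $0$. Hence there are $\sigma\in(0,1]$ and $\beta$, depending on $D$, with
\[
\lambda-\mu(D)<\sigma\mu(E)<\beta<\frac{1-\mu(D)}{n}.
\]
Put $D_j=A$ for even $j$ and $D_j=B$ for odd $j$, and let $\sigma_j,\beta_j$ be the corresponding numbers. Choose $\delta\in(0,1)$ such that, for all $j$,
\begin{equation}\label{margin}
n\beta_j+\mu(D_j)\le1-4\delta,\qquad \mu(D_j)+\sigma_j\mu(E)\ge\lambda+4\delta.
\end{equation}

Enumerate the algebraic numbers in each $\Q_\nu$. We construct reduced fractions $s_j=r_j/q_j$, times $t_j$, and nested compact balls $K_{\nu,j}$ of positive radius, such that $s_j$ is interior to $K_{\nu,j}$ for $\nu\in E\cup D_j$. We start with $K_{\infty,0}=[0,1]$, $K_{p,0}=\Z_p$, $t_{-1}=0$, and $s_0=1/q_0$ for a prime $q_0\notin\cS$.

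At step $j$, take $t_j$ large, with $\sigma_jt_j\ge t_{j-1}+1$ and $\delta t_j\ge n\log q_j$. Apply Lemma \ref{L:select} to $s_j$, with $t=t_j$, $e_\nu=\sigma_j\mu_\nu$, $\beta=\beta_j$, and $W_\nu$ the interior of $K_{\nu,j}$. Call the result $s_{j+1}$. If $t_j$ is large enough, then $q_{j+1}\notin\cS$, and at each $\nu\in\Sigma$ the number $s_{j+1}$ is interior to $K_{\nu,j}$ and differs from the first $j$ algebraic numbers. So we can choose balls $K_{\nu,j+1}\subseteq K_{\nu,j}$ which avoid these $j$ numbers, are centred at $s_{j+1}$ for $\nu\notin D_j$, and whose points $z$ satisfy
\begin{equation}\label{close}
|z-s_j|_\nu\le e^{-\mu_\nu t_j}\quad(\nu\in D_j),\qquad
|z-s_j|_\nu\le e^{-\sigma_j\mu_\nu t_j}\quad(\nu\in E).
\end{equation}

Choose $\xi_\nu\in\bigcap_jK_{\nu,j}$. Then $\bar\xi$ is transcendental. The point $\by_j$ attached to $s_j$ satisfies
\begin{equation}\label{yj}
h(\by_j)=n\log q_j,\qquad d_\nu(\by_j)=-\log|\xi_\nu-s_j|_\nu+O(1).
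\end{equation}
The complement of $E\cup D_j$ is $D_{j-1}$. So, for $j\ge1$, relations \eqref{f}, \eqref{margin} and \eqref{close} give
\begin{align*}
f_{\by_j}(t_{j-1})&\le\big(n\beta_{j-1}-1+\mu(D_{j-1})\big)t_{j-1}+O(1)\le-3\delta t_{j-1}+O(1),\\
f_{\by_j}(t_j)&\le\big(\delta+\lambda-\mu(D_j)-\sigma_j\mu(E)\big)t_j+O(1)\le-3\delta t_j+O(1).
\end{align*}
By convexity, $f_{\by_j}(t)\le-3\delta t+O(1)$ on all of $[t_{j-1},t_j]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Splitting is an open condition, so there is a split point $\bar\lambda'$ with $\lambda'_\nu>\lambda_\nu$ for all $\nu$. By Proposition \ref{P:example} and Lemma \ref{L:crit}(ii), it is an exponent of approximation to a transcendental point. For any $c>0$, the corresponding solutions satisfy \eqref{sys} once $X$ is large.
\end{proof}

\subsubsection*{Exponents with $\lambda\le1/\gamma$}

Let $n=2$. We use the matrix recurrence of D.~{\sc Roy} \cite{R2}, also studied in \cite[\S4.1]{Ze}, with a parameter which is large at every place of $\Sigma$. Let $a\in\Q$ be integral outside $\cS$, with $|a|_\nu\ge10$ for all $\nu\in\Sigma$. Define
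\[
\by_0=\begin{pmatrix}a+1&1\\1&0\end{pmatrix},\quad
\by_1=\begin{pmatrix}a-1&1\\1&0\end{pmatrix},\quad
M_k=\begin{pmatrix}1&(-1)^k\\-(-1)^k&0\end{pmatrix},
\]
and $\by_{k+1}=\by_kM_k\by_{k-1}$ for $k\ge1$. Then $\by_2=\left(\begin{smallmatrix}a^2+1&a\\a&1\end{smallmatrix}\right)$, and $\by_{k+1}=\by_{k-1}\,{}^tM_k\,\by_{k-2}M_k\by_{k-1}$ for $k\ge2$. So all $\by_k$ are symmetric, and we view them as triples $(y_{k,0},y_{k,1},y_{k,2})$. Put $a_k=y_{k,0}$ and $\epsilon_k=\det\by_k=\pm1$. Then $\epsilon_{k+1}=\epsilon_k\epsilon_{k-1}$.

\begin{lemma}\label{L:fib}
For each $\nu\in\Sigma$, the ratios $r_k=y_{k,1}/a_k$ converge to some $\xi_\nu\in\Q_\nu$, and
\[
\log|a_k|_\nu=\beta_\nu\gamma^k+O_a(1),\qquad\text{where }\ 0<\beta_\nu=\frac{\gamma}{\sqrt5}\log|a|_\nu+O(1),
\]
the last constant being absolute. With $\beta=\sum_\nu\beta_\nu$, the weights $\mu_\nu=\gamma\beta_\nu/\beta$ define an exponent of approximation to $\bar\xi$.
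\end{lemma}

\begin{proof}
The matrices $\bw_k=\by_kM_k$ have trace $a_k$ and satisfy $\bw_{k+2}=\bw_k\bw_{k-1}\bw_k$. The Cayley--Hamilton theorem gives the first of the identities
\begin{equation}\label{rec}
a_{k+2}=a_ka_{k+1}-\epsilon_ka_{k-1},\qquad
r_{k+1}-r_k=(-1)^{k+1}\frac{\epsilon_ka_{k-1}}{a_ka_{k+1}}\qquad(k\ge1).
\end{equation}
By induction, it implies $|a_k|_\nu\ge9$ and $1/2\le|a_{k+1}/(a_ka_{k-1})|_\nu\le2$. The second identity is the upper left entry of $\by_kJ\by_{k+1}=\epsilon_kJM_k\by_{k-1}$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

Put $l_k=\log|a_k|_\nu$, so that $|l_{k+1}-l_k-l_{k-1}|\le\log2$. Then $l_{k+1}-\gamma l_k$ is bounded, while $v_k=l_{k+1}+l_k/\gamma$ satisfies $|v_k-\gamma v_{k-1}|\le\log2$. This gives the formula for $l_k$, and $\beta_\nu>0$ because $l_k\to\infty$.

By \eqref{rec}, the limit $\xi_\nu$ exists and $|\xi_\nu-r_k|_\nu\ll|a_k|_\nu^{-2}$. The point $\by_k=a_k(1,r_k,r_k^2+\epsilon_ka_k^{-2})$ is integral outside $\cS$. Hence $h(\by_k)\le\beta\gamma^k+O_a(1)$ and $d_\nu(\by_k)\ge2\beta_\nu\gamma^k-O_a(1)$. It follows that
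\[
f_{\by_k}(t)\le\beta\gamma^k-t+(\gamma t-2\beta\gamma^k)^++O_a(1).
\]
The main term is convex and vanishes at $t=\beta\gamma^k$ and $t=\beta\gamma^{k+1}$. We conclude by Lemma \ref{L:crit}(ii).
\end{proof}

The last step is an application of the method of K.~{\sc Mahler} \cite{Ma}.

\begin{lemma}\label{L:trans}
The point $\bar\xi$ of Lemma \ref{L:fib} is transcendental.
\end{lemma}

\begin{proof}
Put $U_k=\epsilon_ka_k^2$. For $k\ge1$, we have
\[
U_{k-1}+U_k+U_{k+1}=\epsilon_{k+1}a_{k-1}a_ka_{k+1},\qquad U_{k-1}U_{k+2}=(U_k+U_{k+1})^2.
\]
Indeed, the first identity holds for $k=1$. It says that $\epsilon_ka_{k-1}$ is a root of $Z^2-a_ka_{k+1}Z+\epsilon_{k-1}(U_k+U_{k+1})$. By \eqref{rec}, the other root is $a_{k+2}$. This gives the second identity for $k$ and, as $\epsilon_{k+2}=\epsilon_{k-1}$, the first for $k+1$.

Put $z_k=U_k/U_{k+1}$ and
\[
\Omega(x,y)=\Big(y,\frac{xy}{(1+y)^2}\Big),\qquad g(x,y)=\frac{xy}{1+y+xy}.
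\]
The identities above give $\Omega(z_{k-1},z_k)=(z_k,z_{k+1})$ and $r_{k+1}-r_k=(-1)^{k+1}g(z_{k-1},z_k)$. The series $\Phi=\sum_{j\ge0}(-1)^jg\circ\Omega^j$ converges in $\Z[[x,y]]$, and uniformly on the complex polydisc $|x|,|y|\le1/4$. It does not depend on $a$. We have
\begin{equation}\label{phi}
\Phi\circ\Omega=g-\Phi,\qquad \xi_\nu=r_k+(-1)^{k+1}\Phi(z_{k-1},z_k)\quad\text{in }\Q_\nu\text{, for large }k.
\end{equation}

Give the monomial $x^iy^j$ the order $i+\gamma j$. Since $\gamma$ is irrational, a non-zero series $G\in\Z[[x,y]]$ has a unique term of least order, and we denote this order by $\operatorname{ord}G$. We have $\log|z_k|_\nu=-2\beta_\nu\gamma^{k-1}+O_a(1)$. So, if $G$ converges near the origin, then for large $k$
\begin{equation}\label{dom}
\log|G(z_{k-1},z_k)|_\nu=-2\beta_\nu\gamma^{k-2}\operatorname{ord}G+O_{a,G}(1).
\end{equation}

We claim that $\Phi$ is transcendental over $\Q(x,y)$. Substitution of $\Omega$ multiplies orders by $\gamma$ and preserves the coefficient of the lowest term. It thus extends to the fraction field of $\Z[[x,y]]$ with the same properties, and it induces an automorphism of $\Q(x,y)$. If $\Phi$ were algebraic, the mean $\Psi\in\Q(x,y)$ of its conjugates would satisfy $\Psi\circ\Omega=g-\Psi$. Then $(\Phi-\Psi)\circ\Omega=-(\Phi-\Psi)$, and comparing lowest coefficients gives $\Phi=\Psi$. Now take $\cS=\emptyset$ and $a=10$. By \eqref{phi} and \eqref{dom}, the number $\xi_\infty$ would be rational, while $0<|\xi_\infty-y_{k,1}/a_k|\ll a_k^{-2}$ for large $k$. This is absurd, so the claim holds.

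Return to general $a$, and suppose that $\xi_\nu$ is algebraic. Let $D$ be a large integer. By linear algebra, there is a non-zero $P\in\Z[x,y,Z]$, of degree at most $D$ in each variable, such that $G=P(x,y,\Phi)$ has no term of total degree $<D^{3/2}$. By the claim, $G\ne0$. So, for large $k$, the number
\[
G(z_{k-1},z_k)=P\big(z_{k-1},z_k,(-1)^{k+1}(\xi_\nu-r_k)\big)
\]
is a non-zero element of $\Q(\xi_\nu)$. The rational numbers $z_k$ and $r_k$ have logarithmic height $O_a(\gamma^k)$. Liouville's inequality therefore gives $\log|G(z_{k-1},z_k)|_\nu\ge-c_2D\gamma^k-O_D(1)$, with $c_2$ independent of $D$ and $k$. Since $\operatorname{ord}G\ge D^{3/2}$, this contradicts \eqref{dom} when $D$ is fixed large enough and $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $(w_\nu)_{\nu\in\Sigma}$ be positive numbers with sum $1$. For large $N$, choose an integer $b=e^N+O(1)$ prime to the elements of $\cS$, and put $a=b\prod_{p\in\cS}p^{-\lceil Nw_p/\log p\rceil}$. Then $\log|a|_\nu=Nw_\nu+O(1)$ for each $\nu\in\Sigma$. So the weights of Lemma \ref{L:fib} tend to $(\gamma w_\nu)$ as $N\to\infty$. Their sum is $\gamma=1+1/\gamma$. With Lemma \ref{L:trans}, this proves the second assertion. The first follows, since each $\bar\lambda$ with $\lambda<1/\gamma$ is bounded above, coordinate by coordinate, by a point of this dense set.
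\end{proof}

\section{Duality}

\subsection{Non-split exponents}

We use the following transference theorem of D.~{\sc Zelo}.

\begin{theorem}[{\cite[Theorem 3.1.6]{Ze}}]\label{T:Z}
Suppose that $\lambda_\infty\ge-1$, that $\lambda_p>0$ for $p\in\cS$, and that $\lambda>0$. Suppose that, for some $c>0$, the system \eqref{sys} has no solution for arbitrarily large $X$. Let $R\in\Z[T]$ satisfy $R(\xi_p)\in\Z_p$ for $p\in\cS$. Then, for some $K$, infinitely many $F\in\Z[T]$ with $\deg(F-R)\le n$ have roots $\alpha_\nu\in\Q_\nu$ satisfying \eqref{roots} at all places with $\mu_\nu>0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Remove from $\cS$ the primes of weight $0$. This affects neither the hypotheses nor the conclusion. Then combine Theorem \ref{T1}(i) with Theorem \ref{T:Z}.
\end{proof}

\subsection{Split exponents}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Take $\bar\xi$ and $\delta$ from Proposition \ref{P:example}. Note that $\lambda<1$, since $\kappa<1$. Let $F$ be monic of degree $n+1$ and of large height, with roots satisfying \eqref{roots}. Define $t$ by $H(F)=e^{\lambda t}$, and let $s=r/q$ and $\by$ be given by the proposition for this $t$. The implied constants may now depend on $K$.

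If $\mu_\nu>0$, then \eqref{roots} and \eqref{yj} give
\[
|F(s)|_\nu\ll\|F\|_\nu\,|s-\alpha_\nu|_\nu\ll\|F\|_\nu\,e^{-u_\nu(\by,t)}.
\]
The resulting bound for $|F(s)|_\nu$ is trivial if $\mu_\nu=0$. By \eqref{f}, we deduce that
\[
\sum_\nu\log|F(s)|_\nu\le\lambda t-\sum_\nu u_\nu(\by,t)+O(1)\le-n\log q-3\delta t+O(1).
\]
On the other hand, $\log q\le h(\by)\le t+O(1)$. So \eqref{monic} gives
\[
\sum_\nu\log|F(s)|_\nu\ge-(n+\delta)\log q-\delta\lambda t\ge-n\log q-2\delta t-O(1).
\]
Thus $t$ is bounded, and so is $H(F)$.
\end{proof}

\end{document}
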